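\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathcal F}
\newcommand{\bn}{\bar{\nabla}}
\DeclareMathOperator{\ricci}{Ricci}
\DeclareMathOperator{\Id}{Id}

\begin{document}
\title[Harmonicity of nearly cosymplectic structures]{A short proof of the harmonicity of nearly cosymplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loubeau and Vergara-Diaz showed that the twistor section of a nearly cosymplectic structure is a harmonic map. We deduce their theorem from one symmetry: the curvature tensor is preserved by the quarter turn about the characteristic vector field. This symmetry holds because the covariant derivative of the fundamental two-form is an exact three-form.
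\end{abstract}

\maketitle

\section{Introduction}

A geometric structure compatible with a Riemannian metric is a section of a homogeneous fibre bundle, and so has an energy. It is a \emph{harmonic section} if it is critical among sections, and a \emph{harmonic map} if it is critical among all maps into the bundle. Wood developed this point of view in \cite{W1,W2} and showed that nearly K\"ahler structures are harmonic in both senses.

In odd dimensions one considers almost contact metric structures. Such a structure on $(M^{2n+1},g)$ consists of a unit vector field $\xi$, its dual one-form $\eta$ and a skew-symmetric endomorphism field $\theta$ with
$$\theta^2=-\Id+\eta\otimes\xi .$$
The kernel of $\theta$ is $\mathbb R\xi$ and its image is the \emph{horizontal} distribution $\F=\xi^\perp$, on which it restricts to a complex structure $J$. Vergara-Diaz and Wood computed the Euler--Lagrange equations for the associated section of the twistor bundle, whose fibre is $SO(2n+1)/U(n)$ \cite[Theorems 3.2 and 3.4]{VW}. In the notation fixed below, the structure is a harmonic section if and only if
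\begin{equation}\label{hse1}
[\bn^*\bn J,J]=0
\end{equation}
and
\begin{equation}\label{hse2}
\nabla^*\nabla\xi=|\nabla\xi|^2\xi-\tfrac12 J(\bn_{E_i}J)(\nabla_{E_i}\xi).
\end{equation}
It is a harmonic map if and only if, in addition, for all $X\in TM$,
\begin{equation}\label{hme}
\tfrac14 R\big(E_i,X,F_j,J(\bn_{E_i}J)F_j\big)+R(E_i,X,\xi,\nabla_{E_i}\xi)=0 .
\end{equation}

The structure is \emph{nearly cosymplectic} \cite{Blair} if $(\nabla_X\theta)Y+(\nabla_Y\theta)X=0$ for all $X$ and $Y$. Our purpose is to give a short proof of the following result.

\begin{theorem}[Loubeau and Vergara-Diaz \cite{LV}]
Every nearly cosymplectic structure is a harmonic section and a harmonic map. Moreover, $\xi$ is a harmonic unit vector field, that is $\nabla^*\nabla\xi=|\nabla\xi|^2\xi$, and the two summands of \eqref{hme} vanish separately.
\end{theorem}

The case of parallel $\xi$ and that of the five-sphere go back to \cite{VW}; see \cite{GM2,MC} for an approach through the intrinsic torsion. The general proof in \cite{LV} converts \eqref{hse1} into a condition on the Ricci-$*$ tensor, expresses $|(\nabla_X\theta)Y|^2$ through the curvature, and then polarizes this expression repeatedly. One could also start from the later local splitting theorem of De Nicola, Dileo and Yudin \cite{DDY}. That theorem depends on a series of identities of Endo, and it leaves the nearly K\"ahler and five-dimensional factors to be treated.

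The proof below needs no polarization, no splitting and no result on nearly K\"ahler manifolds. It is organized around one isometry.

\begin{definition}
The \emph{quarter turn} of an almost contact metric structure is
$$u=\exp(\tfrac{\pi}{2}\theta)=\theta+\eta\otimes\xi .$$
It is an isometry of each tangent space, fixes $\xi$, and satisfies $u-u^{-1}=2\theta$.
\end{definition}

On a nearly cosymplectic manifold, $u$ preserves the curvature tensor. Endomorphisms obtained by contracting $R$ and $\theta$ therefore commute with $\theta$, which gives \eqref{hse1} and \eqref{hse2}. Since $u$ also reverses the sign of $\nabla\xi$, the terms of \eqref{hme} that survive the first Bianchi identity must vanish.

The infinitesimal form of this invariance, Equation~\eqref{endo}, is not new. It is due to Endo \cite{Endo} (see also \cite{Rov}) and is a case of the integrability condition for Killing--Yano forms (see \cite{Bat}). Its nearly Sasakian analogue is the starting point of the curvature computations in \cite{CDDY}. We derive it in a few lines from $d^2=0$, a source of identities already used for harmonicity questions in \cite{GM2,MC}. Our contribution is to show that this identity, once integrated, yields the whole theorem. In effect, it allows the change of frame $F_j\mapsto\theta F_j$, used throughout \cite{LV}, to be made in all arguments of the curvature at once. Apart from the criteria \eqref{hse1}--\eqref{hme}, we assume only textbook Riemannian geometry.

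We write $\nabla$ for the Levi-Civita connection and $\bn$ for the connection it induces on $\F$ by orthogonal projection. The frames $\{E_i\}$ of $TM$ and $\{F_j\}$ of $\F$ are arbitrary local orthonormal frames, and repeated indices are summed. The rough Laplacians are $\nabla^*\nabla=-\nabla^2_{E_i,E_i}$ and $\bn^*\bn=-\bn^2_{E_i,E_i}$. Our curvature conventions are
$$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad R(X,Y,Z,W)=g(R(X,Y)Z,W).$$

\section{Harmonic section equations and two commutators}

This section reduces \eqref{hse1} and \eqref{hse2} to the statement that two endomorphisms commute with $\theta$. From now on the structure is nearly cosymplectic, and we put
$$hX=\nabla_X\xi,\qquad \Omega(X,Y,Z)=g((\nabla_X\theta)Y,Z).$$
Since $\xi$ has unit length, $h$ takes values in $\F$. Since $\nabla_X\theta$ is skew-symmetric, the nearly cosymplectic condition says that $\Omega$ is a three-form. The first-order facts we need are well known (cf.\ \cite{Blair,Endo}), and we include their proof.

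\begin{lemma}\label{first}
The endomorphism $h$ is skew-symmetric, so $\xi$ is Killing, and
$$\nabla_\xi\theta=\theta h,\qquad h\xi=0,\qquad h\theta=-\theta h .$$
Furthermore, for horizontal $X$, $Y$ and $Z$,
\begin{equation}\label{type}
\Omega(\theta X,Y,Z)=\Omega(X,\theta Y,Z)=\Omega(X,Y,\theta Z).
\end{equation}
\end{lemma}

\begin{proof}
From $\theta\xi=0$ we get $(\nabla_\xi\theta)X=-(\nabla_X\theta)\xi=\theta hX$. Hence $h=-\theta\circ\nabla_\xi\theta$, and $h\xi=0$ because $(\nabla_\xi\theta)\xi=0$. The derivative of $\theta^2=-\Id+\eta\otimes\xi$ is
$$(\nabla_X\theta)\theta Y+\theta(\nabla_X\theta)Y=g(hX,Y)\xi+\eta(Y)hX .$$
For $X=\xi$, this says that the skew-symmetric endomorphisms $\theta$ and $\nabla_\xi\theta$ anticommute. Their product $-h$ is therefore skew-symmetric and anticommutes with $\theta$. For horizontal $Y$ and $Z$, the scalar product of the same equation with $Z$ is the second equality of \eqref{type}. The first follows by exchanging $X$ and $Y$.
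\end{proof}

Next we compare the rough Laplacians of $J$ and $\theta$.

\begin{lemma}\label{lap}
For horizontal $Y$ and $Z$,
$$g((\bn^*\bn J)Y,Z)=g((\nabla^*\nabla\theta+2\theta h^2)Y,Z).$$
\end{lemma}

\begin{proof}
The vector $(\bn_XJ)Y$ is the horizontal part of $(\nabla_X\theta)Y$, so
\begin{equation}\label{bar}
g((\bn_XJ)Y,Z)=\Omega(X,Y,Z),\qquad X\in TM .
\end{equation}
Fix a point and arrange that $\nabla E_i=0$ and $\bn Y=\bn Z=0$ there. At that point $\nabla_{E_i}Y=-g(Y,hE_i)\xi=g(hY,E_i)\xi$, and likewise for $Z$. Put $X=E_i$ in \eqref{bar}, differentiate along $E_i$ and sum:
$$-g((\bn^*\bn J)Y,Z)=-g((\nabla^*\nabla\theta)Y,Z)+\Omega(hY,\xi,Z)+\Omega(hZ,Y,\xi).$$
By Lemma~\ref{first}, the last two terms are $-g(\theta h^2Y,Z)$ and $-g(\theta hY,hZ)$, and these are equal.
\end{proof}

\begin{proposition}\label{reduce}
If $\nabla^*\nabla\theta$ and the Ricci endomorphism commute with $\theta$, then \eqref{hse1} holds and
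\begin{equation}\label{split}
\nabla^*\nabla\xi=|\nabla\xi|^2\xi,\qquad (\bn_{E_i}J)(hE_i)=0 .
\end{equation}
In particular, \eqref{hse2} holds.
\end{proposition}

\begin{proof}
An endomorphism commuting with $\theta$ preserves its image $\F$ and its kernel $\mathbb R\xi$. Now $\nabla^*\nabla\theta+2\theta h^2$ commutes with $\theta$, and by Lemma~\ref{lap} its restriction to $\F$ is $\bn^*\bn J$. This gives \eqref{hse1}.

As for any Killing field, $\nabla^*\nabla\xi=\ricci(\xi)$. This vector is thus a multiple of $\xi$, and the factor is $|\nabla\xi|^2$ because $|\xi|=1$. Applying $\nabla^*\nabla$ to $\theta\xi=0$ then gives
$$2(\nabla_{E_i}\theta)(hE_i)=(\nabla^*\nabla\theta)\xi+\theta(\nabla^*\nabla\xi)=(\nabla^*\nabla\theta)\xi\in\mathbb R\xi .$$
The horizontal part of this equation is the second identity of \eqref{split}.
\end{proof}

\section{The quarter turn and the harmonic section equations}

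We now show that the curvature is invariant under the quarter turn. Both hypotheses of Proposition~\ref{reduce} follow by taking traces. The starting point is the Ricci identity $\nabla^2_{W,X}\theta-\nabla^2_{X,W}\theta=[R(W,X),\theta]$, which reads
\begin{equation}\label{ricci}
(\nabla_W\Omega)(X,Y,Z)-(\nabla_X\Omega)(W,Y,Z)=R(W,X,\theta Y,Z)+R(W,X,Y,\theta Z).
\end{equation}

\begin{lemma}\label{inv}
For all $W$, $X$, $Y$ and $Z$ in $TM$,
$$R(uW,uX,uY,uZ)=R(W,X,Y,Z).$$
\end{lemma}

\begin{proof}
The three-form $\Omega$ is the covariant derivative of the two-form $\omega=g(\theta\,\cdot,\cdot)$, so $d\omega=3\Omega$ and $d\Omega=0$. Explicitly,
$$(\nabla_W\Omega)(X,Y,Z)-(\nabla_X\Omega)(W,Y,Z)+(\nabla_Y\Omega)(Z,W,X)-(\nabla_Z\Omega)(Y,W,X)=0 .$$
Apply \eqref{ricci} to the first two terms and to the last two. By the pair symmetry of $R$, the result is
\begin{equation}\label{endo}
R(\theta W,X,Y,Z)+R(W,\theta X,Y,Z)+R(W,X,\theta Y,Z)+R(W,X,Y,\theta Z)=0 .
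\end{equation}
So the function $t\mapsto R(e^{t\theta}W,e^{t\theta}X,e^{t\theta}Y,e^{t\theta}Z)$ has zero derivative, and takes the same value at $0$ and $\pi/2$.
\end{proof}

\begin{proposition}\label{section}
Every nearly cosymplectic structure satisfies \eqref{hse1}, \eqref{hse2} and \eqref{split}.
\end{proposition}

\begin{proof}
Equation~\eqref{ricci} with $W=Y=E_i$, and the definition of the Ricci endomorphism, give
\begin{align*}
g((\nabla^*\nabla\theta)X,Z)&=R(E_i,X,\theta E_i,Z)+R(E_i,X,E_i,\theta Z),\\
g(\ricci(X),Z)&=R(E_i,X,Z,E_i).
\end{align*}
Replace $X$ and $Z$ by $uX$ and $uZ$, and compute the sums in the frame $\{uE_i\}$. Since $u$ commutes with $\theta$, Lemma~\ref{inv} shows that the right-hand sides do not change. Hence $\nabla^*\nabla\theta$ and $\ricci$ commute with $u$, and so with $\theta=\frac12(u-u^{-1})$. Proposition~\ref{reduce} now applies.
\end{proof}

\section{The quarter turn and the harmonic map equation}

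Equation~\eqref{hme} involves two contractions of the curvature with $h$, and one with a horizontal three-form. We treat the first two together.

\begin{lemma}\label{odd}
The following one-forms vanish:
$$\alpha(X)=R(E_i,X,\xi,hE_i),\qquad \beta(X)=R(\xi,X,E_i,hE_i).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{first}, $hu=-uh$. Working in the frame $\{uE_i\}$ and using Lemma~\ref{inv},
$$\alpha(uX)=-R(uE_i,uX,u\xi,uhE_i)=-\alpha(X),$$
and in the same way $\beta(uX)=-\beta(X)$. Both forms thus vanish on the image of $\Id+u$. This image is all of $TM$, since the eigenvalues of $u$ are $1$ and $\pm\sqrt{-1}$.
\end{proof}

The remaining contraction is handled by the first Bianchi identity, as for structures with totally skew-symmetric intrinsic torsion (cf.\ \cite{GM1}).

\begin{proposition}\label{map}
For every nearly cosymplectic structure, both summands of \eqref{hme} vanish.
\end{proposition}

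\begin{proof}
The second summand is $\alpha(X)=0$. For the first, Lemma~\ref{first} and \eqref{bar} give $J\bn_\xi J=-h$ on $\F$ and
$$g(J(\bn_{F_i}J)F_j,F_k)=-\Omega(F_i,F_j,\theta F_k)=\Omega(\theta F_i,\theta F_j,\theta F_k).$$
Taking $\{E_i\}=\{\xi\}\cup\{F_i\}$, we obtain
$$R\big(E_i,X,F_j,J(\bn_{E_i}J)F_j\big)=-\beta(X)+\Omega(\theta F_i,\theta F_j,\theta F_k)\,R(F_i,X,F_j,F_k).$$
Here $\beta(X)=0$. The coefficients of the last sum are alternating in $i$, $j$ and $k$, so it vanishes by the first Bianchi identity.
\end{proof}

Propositions~\ref{section} and~\ref{map} prove the Theorem.

\begin{remark}
In \cite{LV}, the first summand of the harmonic map equation is written as $\langle\bn_{E_i}J,[\bar R(E_i,X),J]\rangle$, where $\bar R$ is the curvature of $\bn$ and $\langle A,B\rangle=g(AF_j,BF_j)$. This expression vanishes too. Indeed, by the Gauss equation, $\bar R(X,Y)Z$ is the horizontal part of $R(X,Y)Z$ plus $g(hY,Z)hX-g(hX,Z)hY$. As $\bn_{E_i}J$ is skew-symmetric and anticommutes with $J$,
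\begin{align*}
\langle\bn_{E_i}J,[\bar R(E_i,X),J]\rangle&=2\langle J\bn_{E_i}J,\bar R(E_i,X)\rangle\\
&=2R\big(E_i,X,F_j,J(\bn_{E_i}J)F_j\big)-4g\big(J(\bn_{E_i}J)(hE_i),hX\big),
\end{align*}
and these two terms are zero by Proposition~\ref{map} and \eqref{split}.
\end{remark}

\end{document}
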